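# A short proof of the constant-factor approximate kernel for Vertex Planarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Włodarczyk proved that Vertex Planarization has a deterministic 510-approximate kernelization of polynomial size. We give a much shorter proof, which also lowers the factor to 25. We cut the graph into discs without shortcuts, and then greedily delete and contract edges while preserving the radial distances between boundary vertices. A crossing argument shows that few edges survive far from the boundary.

## 1. Introduction

A *solution* of a graph $G$ is a vertex set $S$ such that $G-S$ is planar, and $\mathrm{opt}(G)$ is the least size of a solution.

Jansen and Włodarczyk [10, Theorem 1.1] gave a deterministic 510-approximate kernelization of polynomial size for this problem, in the framework of [12]. To my knowledge theirs is the only previous proof. Whether an exact polynomial kernel exists is open [15]. We prove their theorem with a smaller constant and with output parameter $k'=k$.

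**Theorem.** *A deterministic polynomial-time algorithm, given a graph $G$ and an integer $k$, outputs a graph $G'$ with $k^{O(1)}$ vertices. Every solution $S'$ of $G'$ can be lifted in deterministic polynomial time to a solution $S$ of $G$ with*
$$\frac{\min(|S|,k+1)}{\min(\mathrm{opt}(G),k+1)}\le 25\cdot\frac{\min(|S'|,k+1)}{\min(\mathrm{opt}(G'),k+1)}.$$

Here $0/0=1$, and $x/0=\infty$ for $x>0$.

**What is new.** The proof in [10] marks a set containing an approximate solution and then builds gadgets that simulate the unmarked vertices. We instead pass to a minor that preserves boundary distances (Lemma 9). The optimum cannot increase, and a single lemma lifts solutions (Lemma 8). This removes the solution preservers, bridge decompositions, nesting gadgets and pseudo-nested cycles of [10].

The preparatory steps are also simpler.

- Treewidth is reduced without the FPT algorithm or the bounded-degree approximation algorithm for planarization.
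- Long annuli are shortened by an exact rule that deletes one edge.
- Protrusion replacement follows directly from Kuratowski's theorem, without logic or treewidth.

**What is borrowed.** The plan of Section 3, the three-separator criterion (Lemma 1), and the idea of splitting discs until solutions can be pushed to their boundaries come from [10]. Keeping only disjoint paths across an annulus goes back to [9]. Irrelevant vertices for planarization appear in [13, 8], protrusion replacement in [2, 7], and the packing argument of Lemma 5 in [14]. Lemma 9 was suggested by the theory of critical circular planar graphs [3, 4]. All these steps are proved here, and no result of [10] is assumed.

## 2. Tools

All algorithms are deterministic and run in polynomial time. We may assume $k<|V(G)|$ for the input graph, since otherwise we return it. "Poly" means bounded by a fixed polynomial in $k$. The empty set counts as connected. Loops and parallel edges do not affect planarity and matter only in drawings.

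Besides the theorems of Menger and Kuratowski, planarity testing and elementary plane topology, we use four general facts.

**(F1)** [6, Theorem 3.8] A *bridge* of a cycle $C$ in $G$ is a chord, or a component of $G-V(C)$ with its edges to $C$. Its *attachments* are its vertices on $C$. Two bridges *overlap* if they share three attachments or have four distinct attachments that alternate on $C$. Then $G$ is planar if and only if each bridge together with $C$ is planar and the overlap graph is bipartite.

**(F2)** [1] Given $G$ and $t\ge2$, one can find a tree decomposition of width $O(t\log t)$ or conclude that $\mathrm{tw}(G)>t$.

**(F3)** [11, Section 5] There is a constant $c$ such that, if $\mathrm{tw}(G)\ge cq^7$, one can find $q$ pairwise intersecting connected subgraphs with every vertex in at most two of them.

**(F4)** [5, Theorem 7.23] In a planar graph of treewidth greater than $5m$, one can find an $m\times m$ grid minor.

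### Three separators

**Lemma 1.** *Let $A,B\subseteq V(G)$ be disjoint, with $G-A$ and $G-B$ planar. Suppose that for all $a\in A$ and $b\in B$ there are three disjoint connected sets, avoiding $A\cup B$, each of which meets every $a$–$b$ path. Then $G$ is planar.*

*Proof.* We may assume that $A$ and $B$ are nonempty. Pick $a\in A$ and $b\in B$. By induction on $|V(G)|$, both $G-a$ and $G-b$ are planar. If no block contains both $a$ and $b$, we are done, so suppose that one does.

Follow a path from $b$ to $a$. Let $L_3$ be the first of the three sets that it meets, and let $L_1,L_2$ be the others. Then every path from $a$ to $L_3$ meets both $L_1$ and $L_2$. So $L_1$ and $L_2$ lie in the component $Q$ of $G-L_3$ containing $a$, and every $a$–$b$ path contains an $L_1$–$L_2$ path in $Q-a$.

No single vertex separates $a$ from $b$, so by Menger's theorem $Q-a$ has two disjoint $L_1$–$L_2$ paths. Hence some cycle, and thus some 2-connected block $D$ of $Q-a$, meets both $L_1$ and $L_2$. An $L_1$–$L_2$ path in $Q-a$ avoiding $D$ would extend inside $L_1$ and $L_2$ to an ear of $D$, contrary to maximality. So $D$ separates $a$ from $b$.

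In a drawing of $G-b$, the component of $G-V(D)$ containing $a$ lies in one face of $D$. The cycle $C$ bounding that face separates $a$ from $b$. No bridge of $C$ contains both vertices, so each bridge together with $C$ is planar.

Every path from $b$ to $C\subseteq Q$ passes through the connected set $L_3$. So the bridge containing $b$ has the same attachments as the bridge of $C$ in $G-b$ containing $L_3$. Thus the overlap graph of $G$ is a subgraph of that of $G-b$, which is bipartite. Apply (F1). ∎

### Replacing planar sets with few neighbours

**Lemma 2.** *For each fixed $r$ there is a constant $\gamma_r$ with the following property. If $G[W]$ is planar and $|N(W)|\le r$, we can replace $W$ by at most $\gamma_r$ vertices, adjacent only to each other and to $N(W)$, so that solutions can be converted in both directions without growing.*

*Proof.* Put $T=N(W)$ and $R=G-W$. A *filling* is a graph $F$ containing $T$ as an independent set, with $F-T$ planar. Thus $G=F\cup R$ for a filling $F$. A *test* is a simple graph on $T$ and six new vertices.

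The *profile* of $Y\subseteq V(F)$ consists of $|Y|$, the set $Y\cap T$, and the set of tests $K$ for which $(F\cup K)-Y$ is planar. The *type* of $F$ is the set of profiles of all $Y$ with $|Y|\le r$. Types are computable in polynomial time, and their number is bounded in terms of $r$. Enumerate fillings by size until one, $F'$, has the same type as $F$. Its size is bounded in terms of $r$. Output $F'\cup R$.

Let $S$ be a solution of $F\cup R$, and put $Y=S\cap V(F)$. We may assume $|Y|\le r$, since otherwise we can exchange $Y$ for $T$. Now exchange $Y$ for a set $Y'\subseteq V(F')$ with the same profile.

Suppose that the new set misses a Kuratowski subdivision in $F'\cup R$. Take the edges of this subdivision in $R$ and suppress the degree-two vertices outside $T$. Up to isolated vertices, this gives a test $K$ with $(F'\cup K)-Y'$ nonplanar. Then $(F\cup K)-Y$ is nonplanar, and hence so is $G-S$, a contradiction. The other direction is symmetric. ∎

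### Radial distance

Let $H$ be drawn in $\Sigma$, a sphere or a closed disc, meeting the boundary only in vertices. Its *regions* are the components of $\Sigma\setminus H$. Drawings are stored combinatorially.

The *radial graph* has the vertices and regions as its *nodes*. It joins each region to every vertex in its closure by an edge of length $1/2$. This graph is connected, and $d$ denotes its metric. A radial path can be traced by a simple curve that meets $H$ only in the vertices of the path.

For a vertex set $U$ and an integer $i\ge1$, let $\Omega_i(U)$ be the union of the closures of the regions at distance less than $i$ from $U$.

**Lemma 3.** *Let $\Omega$ be the component of $\Omega_i(U)$ containing a vertex $u\in U$, and let $x\in\Sigma\setminus\Omega$. Some path or cycle $L\subseteq\Omega$ of $H$ separates $u$ from $x$ in $\Sigma$ and has all its vertices at distance exactly $i$ from $U$. In the sphere, $L$ is a cycle. In the disc, $L$ stays connected when its boundary vertices are deleted.*

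*Proof.* A frontier point of $\Omega$ in $\Sigma$ lies in the closures of a region at distance less than $i$ from $U$ and a region at distance greater than $i$. So the frontier is a subgraph whose vertices are at distance exactly $i$. It separates $u$ from $x$.

In the sphere, any two faces of a graph are separated by one of its cycles. In the disc, first shrink the boundary to a point, and then use the same fact. The resulting cycle passes through that point at most once. ∎

We call $L$ a *fence* at distance $i$.

## 3. Reduction to planar pieces

A solution is *small* if it has at most $k$ vertices. We keep $k$ fixed and allow two kinds of *step*.

- A **hitting step** deletes a nonempty set of at most three vertices that meets every small solution.
- An **exact step** replaces $G$ by a graph $G^-$ with fewer vertices, or with the same vertices and fewer edges. We require that $\mathrm{opt}(G^-)\le\mathrm{opt}(G)$, and that every small solution of $G^-$ can be converted to a solution of $G$ that is no larger.

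If we discover that $G$ has no small solution, deleting any vertex is a hitting step.

**Lemma 4.** *We can perform a step or find a tree decomposition of poly width.*

*Proof.* Put $N=(k(4k+2)+1)(3k+2)$. Choose $m=O(k^5)$ so that the $m\times m$ grid without its border contains $4mN+k+1$ disjoint square subgrids of side $2k+7$.

*Finding a grid.* By (F2) and (F3), we obtain either the decomposition or $(2k+1)(10m+4)$ subgraphs as in (F3). Split these into $2k+1$ equal groups. A small solution meets at most $2k$ groups, so we may assume that some group has a planar union.

By the Helly property of subtrees, every tree decomposition of this union has a bag meeting all $10m+4$ subgraphs. That bag has at least $5m+2$ vertices, so (F4) gives an $m\times m$ grid minor. Extend its branch sets to a partition of a component of $G$ into connected *cells*.

*Few cells have jumps.* A *jump* is an edge between cells whose rows, or whose columns, differ by at least two. Fix a row $i$ with $3\le i<m$, and let $Q$ be the union of rows $1,\dots,i-2$. We claim:

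> (∗) If $S$ is a small solution, each connected subset of $Q\setminus S$ is adjacent to at most $3k+2$ cells of row $i$.

Indeed, $S$ meets at most $k$ columns, and the other columns form at most $k+1$ intervals. Suppose that the subset is adjacent to three cells of row $i$ in one interval. These cells, the subset, and the parts of rows $i-1$ and $i+1$ in that interval form a $K_{3,3}$ minor in $G-S$. So the count is at most $k+2(k+1)$.

Suppose that more than $N$ cells of row $i$ have a jump to $Q$. Take a minimal tree consisting of a subtree of $G[Q]$ and one pendant edge to each of these cells. If a vertex $v$ has degree at least $4k+3$ in this tree, then (∗) forces $v$ into every small solution. Otherwise, deleting at most $k$ vertices of $Q$ leaves at most $k(4k+2)+1$ components of the tree. One of them has more than $3k+2$ of the leaves, so by (∗) there is no small solution. Both cases give a hitting step.

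The same argument applies in all four directions. So we may assume that at most $4mN$ cells off the border are incident with jumps.

*An irrelevant vertex.* Now $k+1$ of our subgrids are incident with no jump. The cells of one of them induce a planar graph $G[W]$, or else there is no small solution. Let $u$ be a vertex of its central cell. Each of the $k+3$ concentric rings of cells is connected and separates $u$ from $V(G)\setminus W$.

A small solution $S$ of $G-u$ misses three rings. Lemma 1, with $A=\{u\}$ and $B=V(G)\setminus(W\cup S)$, shows that $G-S$ is planar. So deleting $u$ is an exact step. ∎

**Lemma 5.** *Given a tree decomposition of poly width, we can perform a step or find a set $X$ of poly size such that:*

1. *$G[N[C]]$ is planar for every component $C$ of $G-X$;*
2. *at most $(k+2)|X|^3$ of these components have three or more neighbours.*

*Proof.* We build sets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_4=X$. Given $X_i$, consider each $Z\subseteq X_i$ with $|Z|\le3$. Call a connected set $D\subseteq V(G)\setminus X_i$ *bad for $Z$* if either

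- $|Z|\le2$ and $G[D\cup Z]$ is nonplanar, or
- $|Z|=3$ and $Z\subseteq N(D)$.

If there are $k+3$ disjoint bad sets, every small solution misses three of them and so must meet $Z$. (For $|Z|=3$, it would otherwise leave a $K_{3,3}$ minor.) This gives a hitting step.

For each $Z$, start afresh with the rooted decomposition of $G-X_i$. Repeatedly take a lowest node such that the remaining vertices in its subtree contain a bad set; it suffices to test components. Record that set, mark the node's bag, and discard all vertices in the subtree.

The recorded sets are disjoint, so we may assume that at most $k+2$ bags are marked. These bags meet every bad set. Otherwise, when such a set first loses a vertex, it lies wholly in the subtree of one child of the chosen node, contrary to the choice of that node.

Let $X_{i+1}$ consist of $X_i$ and the marked bags for all $Z$. Every connected set avoiding $X_{i+1}$ then has at most two neighbours in $X_i$, and induces a planar graph together with them.

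A component $C$ of $G-X_4$ has at most two neighbours in $X_3$. So it has none in $X_{i+1}\setminus X_i$ for some $i\in\{0,1,2\}$. The set $N[C]\setminus X_i$ is connected and avoids $X_{i+1}$, which proves (1). If (2) fails, then $k+3$ components share three neighbours, and we have a hitting step as above. ∎

**Lemma 6.** *Let $C$ be a component as in Lemma 5, and draw $P=G[N[C]]$ in the sphere. We can perform a step unless all radial distances between vertices of $N(C)$ are $O(k|N(C)|)$.*

*Proof.* Put $r=6k+3$ and $n_0=2(2r+1)+\gamma_4+1$. Suppose that two vertices are at distance greater than $(|N(C)|+1)n_0$. Lemma 3 gives that many disjoint cycles separating them, and these are necessarily nested.

The *annulus* between two of the cycles is the subgraph of $P$ drawn on or between them. Its *width* is the maximum number of disjoint paths in it joining the two cycles. Some $n_0$ consecutive cycles span an annulus avoiding $N(C)$. A path of $G$ can leave this annulus, or any subannulus, only through a bounding cycle.

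Consider the annuli spanned by the first $2r+1$ and the last $2r+1$ of these cycles. If both have width at most two, then at most four vertices cut off a planar set containing the $\gamma_4+1$ middle cycles. Lemma 2 gives an exact step.

Otherwise we have cycles $C_{-r},\dots,C_r$ spanning an annulus $R$ of width $w\ge3$. Fix $w$ disjoint paths across $R$, and a set $Y$ of $w$ vertices meeting all paths across $R$. Some edge $e$ of $C_0$ lies on none of the fixed paths. We show that deleting $e$ is an exact step.

Let $S'$ be a small solution of $G-e$. Write $R[i,j]$ for the annulus between $C_i$ and $C_j$. There are $2k+1$ disjoint triples of consecutive cycles on each side of $C_0$. So we can choose $p<0<q$ such that $R[p-2,p]$ and $R[q,q+2]$ avoid $S'$, and also avoid $Y$ if $w\le k$. Call $C_{p-2},C_{p-1},C_p$ the *left cycles* and $C_q,C_{q+1},C_{q+2}$ the *right cycles*.

Let $M$ be the set of vertices strictly between $C_p$ and $C_q$. The graph $J=G-S'-M$ is planar, because $e$ has its ends in $M$. Put
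$$S=\begin{cases}(S'\setminus M)\cup Y&\text{if }|S'\cap M|\ge w,\\ S'\setminus M&\text{otherwise.}\end{cases}$$
Then $|S|\le|S'|$. We apply Lemma 1 to $G-S$, with $A=M\setminus S$ and $B=V(G)\setminus(V(R)\cup S)$. Deleting $A$ leaves a subgraph of $J$, and deleting $B$ leaves a subgraph of $P$. It remains to separate each $a\in A$ from each $b\in B$.

*Case 1: $|S'\cap M|\ge w$.* Here $w\le k$, so the left and right cycles avoid $S$. In $R-Y$, the vertex $a$ cannot reach both bounding cycles. If it cannot reach $C_r$, each left cycle separates $a$ from $b$ in $G-S$. Otherwise each right cycle does.

*Case 2: $|S'\cap M|<w$.* One of the fixed paths joins $C_p$ to $C_q$ through $M$ in $G-e-S'$. We claim that $J$ has no $C_q$–$C_p$ path.

Such a path would first meet $R[p-2,p]$ in $C_{p-2}$. Together with $C_q$ and the path through $M$, it would join $C_{p-2}$ to $C_p$ outside $R[p-2,p]$. Inside this annulus, take three disjoint paths across it with no internal vertex on its bounding cycles. They divide it into three sectors, and $C_{p-1}$ crosses each sector from side to side. The interiors of the three paths and the two bounding cycles therefore give a $K_5$ minor in $G-e-S'$. This proves the claim.

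So in $J$ the vertex $b$ cannot reach both $C_p$ and $C_q$. Say it cannot reach $C_q$. Then every $a$–$b$ path in $G-S$ avoids $C_q$ after its last vertex in $M$, and so meets all three left cycles. The other case is symmetric. ∎

## 4. Patches

A *patch* of $G$ is a graph $H$ drawn in a closed disc, meeting the boundary exactly in a nonempty set of vertices called *terminals*. Its other vertices are *inner*.

- Each inner vertex is a vertex of $G$ and has the same incident edges in $H$ as in $G$.
- Each terminal is a copy of a vertex of $G$ that is not inner. A vertex may have several copies.

Cutting a patch along a radial path turns the vertices of that path into terminals.

The *perimeter* $\ell$ is the number of terminals. Let $\delta$ be the distance between terminals in their cyclic order. Consecutive terminals share a region, so $d\le\delta$. The patch is **taut** if $\delta(a,b)\le2d(a,b)$ for all terminals $a,b$. A vertex is **deep** if its radial distance from every terminal exceeds 3.

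**Lemma 7.** *A patch of perimeter $\ell$ can be cut into taut patches whose perimeters $\ell_j$ satisfy $\sum_j\ell_j^3\le\ell^3$.*

*Proof.* If the patch is not taut, choose a pair of terminals with $\delta>2d$ and $d$ minimum. A shortest radial path between them contains no other terminal, since one of its two parts would give a closer such pair. Cut along this path.

The new perimeters are $\delta+d\le3\delta/2$ and $\ell-\delta+d\le\ell-\delta/2$. For $x=\delta/\ell\in[0,1/2]$ we have
$$(3x/2)^3+(1-x/2)^3\le1,$$
because the left side is convex and equals $1$ and $27/32$ at the endpoints. So the sum of cubes never increases, and the process stops after at most $\ell^3$ cuts. ∎

**Lemma 8 (pushing).** *Let $H$ be a taut patch of $G$, let $S$ be a solution of $G$, and let $U$ be the set of inner vertices in $S$. We can replace $U$ by at most $25|U|$ terminals and still have a solution. If every vertex of $U$ is deep, then $S\setminus U$ is a solution.*

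*Proof.* Consider a component $\Omega$ of $\Omega_3(U)$, containing $s\ge1$ vertices of $U$. It is the union of the $s$ connected sets $\Omega_3(\{u\})$ with $u\in U\cap\Omega$. Any two of these that meet share a vertex. Hence any two vertices of $\Omega$ are at distance at most $6s$.

If $\Omega$ contains a terminal $x$, let $Z_\Omega$ be the set of terminals $y$ with $\delta(x,y)\le12s$. Otherwise let $Z_\Omega=\emptyset$. Then $|Z_\Omega|\le24s+1\le25s$, and by tautness $Z_\Omega$ contains every terminal in $\Omega$.

If $\Omega$ contains a boundary point between two consecutive terminals, it contains both of them. So the terminals outside $Z_\Omega$, if there are any, lie on a single boundary arc $I_\Omega$ disjoint from $\Omega$.

Obtain $S^*$ from $S\setminus U$ by adding every vertex with a copy in some $Z_\Omega$. Nothing is added if all of $U$ is deep. We apply Lemma 1 to $G-S^*$, with $A=U$ and with $B$ the set of its vertices that are not inner. Deleting $A$ leaves a subgraph of $G-S$, and deleting $B$ leaves a subgraph of $H$.

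Let $u\in U\cap\Omega$. Every path from $u$ to $B$ in $G-S^*$ begins with a path of $H$ that runs through inner vertices to a terminal on $I_\Omega$. If there is no such path, use three empty sets. Otherwise Lemma 3 gives fences in $\Omega$, at distances 1, 2 and 3 from $U$, separating $u$ from $I_\Omega$. Their inner vertices form three disjoint connected sets that avoid $U$ and $S^*$ and meet all these paths. ∎

Call an edge between inner vertices *essential* if neither deleting it nor contracting it preserves all radial distances between terminals. (A loop may only be deleted.)

**Lemma 9.** *A patch of perimeter $\ell$ has at most $\ell^6$ essential edges.*

*Proof.* Let $e=uv$ be essential, with regions $\rho,\rho'$ on its two sides. In the radial graph, deleting $e$ identifies $\rho$ with $\rho'$, and contracting $e$ identifies $u$ with $v$.

Deletion shortens some terminal distance, so there are terminals $a,b$ with $d(a,\rho)+d(\rho',b)<d(a,b)$. Both sides are integers and $d(\rho,\rho')\le1$. Therefore
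$$d(a,\rho)+1+d(\rho',b)=d(a,b).$$
Let $\alpha$ be a curve that traces a shortest path from $a$ to $\rho$, crosses $e$, and traces a shortest path from $\rho'$ to $b$. Inserting either $u$ or $v$ between these two paths gives a shortest $a$–$b$ path. So the function $f(x)=d(a,x)-d(a,\rho)-\tfrac12$ satisfies
$$f(u)=f(v)=0,\qquad |f(x)|>d(x,\{\rho,\rho'\})\ \text{ for every node $x$ of }\alpha.$$
In particular, $\alpha$ avoids $u$ and crosses $e$ once, so $e$ is not a loop.

In the same way, contraction gives terminals $a',b'$ with $d(a',u)+1+d(v,b')=d(a',b')$. Let $\beta$ trace a shortest path from $a'$ to $u$, run along $e$, and trace a shortest path from $v$ to $b'$. The function $g(x)=d(a',x)-d(a',u)-\tfrac12$ satisfies
$$g(\rho)=g(\rho')=0,\qquad |g(x)|>d(x,\{u,v\})\ \text{ for every node $x$ of }\beta.$$

Both functions are 1-Lipschitz. Hence
$$|f|>|g|\ \text{ on the nodes of }\alpha,\qquad |g|>|f|\ \text{ on the nodes of }\beta.\tag{1}$$
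So $\alpha$ and $\beta$ meet only where they cross on $e$. It follows that the pairs $\{a,b\}$ and $\{a',b'\}$ alternate on the boundary.

Label $e$ by $(a,b,a',b',d(a,\rho),d(a',u))$. There are at most $\ell^6$ labels, and the label determines $f$ and $g$. Suppose that a second essential edge has the same label. By (1), its curve $\beta$ is disjoint from the curve $\alpha$ of $e$. This is impossible, because their ends alternate. ∎

**Lemma 10.** *A taut patch without deep vertices has perimeter less than 160.*

*Proof.* Otherwise take terminals $a,b$ with $\delta(a,b)=80$, so that $d(a,b)\ge40$. By Lemma 3, a fence $L$ at distance 20 from $a$ separates $a$ from $b$. Its vertices are at distance at least 20 from both. It contains a terminal on each of the two boundary arcs between $a$ and $b$.

Map each vertex of $L$ to a nearest terminal, which is within distance 3. Some two adjacent vertices of $L$ map to terminals $x,y$ on different arcs. Then $d(x,y)\le7$, so $\delta(x,y)\le14$. Every boundary route from $x$ to $y$ passes through $a$ or $b$. So a vertex of $L$ is within distance $3+14<20$ of $a$ or $b$, a contradiction. ∎

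## 5. Proof of the theorem

### The reduction

**Stage 1: planar pieces.** Run Lemmas 4, 5 and 6, restarting whenever a step is performed. Each step decreases $(|V|,|E|)$ lexicographically, so this takes polynomial time. Let $G_1$ be the final graph, $X$ its set from Lemma 5, and $h$ the number of hitting steps.

**Stage 2: taut patches.** Consider each component $C$ of $G_1-X$ with at least three neighbours. By Lemma 6, the radial graph of $G_1[N[C]]$ has a tree of poly size containing $N(C)$. Draw this tree and cut the sphere open along it. The result is a patch of poly perimeter. Cut it into taut patches by Lemma 7.

Let $\mathcal H$ be the family of all these taut patches. Its total perimeter is poly, and an inner vertex of one patch does not occur in any other.

**Stage 3: a minor.** As long as possible, choose a deep vertex $u$ of a patch in $\mathcal H$ and do one of the following:

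- delete $u$, if it is isolated;
- delete or contract an edge at $u$, preserving all terminal distances of the patch.

Neighbours of a deep vertex are inner, so these are also operations on the whole graph. They produce a minor $G_2$ of $G_1$. The patches remain taut. By Lemma 9, a patch of perimeter $\ell$ now has at most $2\ell^6$ deep vertices.

**Stage 4: replacement.** Work with copies of the patches. While one has a deep vertex, choose a vertex at distance exactly 4 from the set of terminals. Slit the disc along a shortest radial path from that set to this vertex. The vertex becomes a terminal, and the perimeter grows by 8.

Cutting never increases the distance from a vertex to the nearest terminal: follow the old curve until it first meets the new boundary. So after poly many slits no deep vertices remain. Apply Lemma 7 again. By Lemma 10, we get poly many patches, each of perimeter less than 160.

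Now consider the following vertex sets of $G_2$:

- the set of inner vertices of each of these patches;
- for each $Z\subseteq X$ with $|Z|\le2$, the union of the components of $G_1-X$ with neighbourhood $Z$.

There are poly many such sets, and they are disjoint and pairwise nonadjacent. Each induces a planar graph and has fewer than 160 neighbours. Every other vertex is in $X$ or is a terminal, so there are poly many other vertices. Discard loops and parallel edges, and apply Lemma 2 to each set. The resulting graph $G'$ has poly size.

We have $\mathrm{opt}(G')=\mathrm{opt}(G_2)\le\mathrm{opt}(G_1)$, since taking minors does not increase the optimum. If $\mathrm{opt}(G)\le k$, each hitting step lowers the optimum, and so
$$\mathrm{opt}(G')+h\le\mathrm{opt}(G).\tag{2}$$

### Lifting

Given a solution $S'$ of $G'$, rerun the reduction to recover its intermediate graphs. If $25|S'|+3h>k$, return $S=V(G)$. Otherwise proceed as follows.

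1. By Lemma 2, obtain a solution of $G_2$ of size at most $|S'|$.
2. Apply Lemma 8 to each patch of $\mathcal H$, as it stands after Stage 3. This gives a solution $S^*$ of $G_2$ with $|S^*|\le25|S'|$ and with no inner vertex of any of these patches.
3. Undo the operations of Stage 3 in reverse order. Suppose that an operation at the deep vertex $u$ turned $J$ into $J'$, and that $S^*$ is a solution of $J'$. Since $J-u$ is a subgraph of $J'$, the set $S^*\cup\{u\}$ is a solution of $J$. By the last assertion of Lemma 8, so is $S^*$. Thus $S^*$ is a solution of $G_1$.
4. Undo the steps of Stage 1, adding the deleted vertices at each hitting step. All intermediate solutions have size at most $25|S'|+3h\le k$, so the exact steps can be undone. Return the resulting solution $S$ of $G$.

In either case,
$$\min(|S|,k+1)\le25\min(|S'|,k+1)+3h.\tag{3}$$

Let $\lambda\ge1$ be the fraction on the right side of the theorem. We may assume that it is finite. If $\mathrm{opt}(G)>k$, the left side is 1. Otherwise (2) gives $\mathrm{opt}(G')\le k$, and (2) and (3) yield
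$$\min(|S|,k+1)\le25\lambda\,\mathrm{opt}(G')+3h\le25\lambda\,\mathrm{opt}(G).$$
This proves the theorem. ∎

## 6. Remarks on the constants

**The factor.** For fixed rational $1<c\le2$, define tautness by $\delta\le cd$. Lemma 7 then holds with $p$-th powers whenever $2((1+1/c)/2)^p\le1$. Lemma 8 holds with $12c+1$ in place of 25, and the rest is unchanged. So the factor can be lowered to $13+\varepsilon$ for every fixed $\varepsilon>0$.

**The exponent.** The simplification costs nothing in size. Lemma 4 gives bags of size $t=O(k^{43})$. Since $|X_{i+1}|=O((|X_i|+1)^3kt)$, we get $|X|=O(k^{1760})$, and $O(k^{5281})$ components enter Stage 2.

In the last round of Lemma 5, also mark all lowest common ancestors of marked nodes. This at most doubles their number and ensures $|N(C)|\le2t+2$. Each component then gives an initial patch of perimeter $\ell=O(kt^2)$ and contributes $O(\ell^{18})=O(k^{1566})$ vertices. So factor 25 is achieved with $O(k^{6847})$ vertices, compared with $O(k^{7082})$ in [10].
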